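\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cc}{{\bf c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
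\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Structure and isomorphism classification of trigonometric Lie algebras over arbitrary abelian groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the structure of the trigonometric Lie algebras $\widehat X_S$, $X=A,B,C,D$, for every abelian group $S$ and every linear character $\chi$ of $S$. For finite $S$ they are explicit central products of Heisenberg algebras and of twisted and untwisted affine Kac-Moody algebras. We then classify them up to isomorphism whenever $\chi^4\ne1$, with no finiteness or countability assumption on $S$. Let $N$ be the torsion subgroup of $\ker\chi^2$. A complete set of invariants consists of the type (with $B=C$), the pair $(S/N,\chi^2)$, the cardinalities of the primary components of $N$ and, outside type $A$, the cardinalities of $N/2N$ and $2N$.
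\end{abstract}

\section{Introduction}

The sine algebra of Fairlie, Fletcher and Zachos \cite{FFZ} is a central extension of the Lie algebra of a quantum two-torus. Golenishcheva-Kutuzova and Lebedev \cite{GKL} placed it in four series of trigonometric Lie algebras, which they related to affine Kac-Moody algebras at special values of the parameters. A link with vertex algebras was found in \cite{LTW}. Guo, Li, Tan and Wang \cite{GLTW2} then attached Lie algebras $\widehat X_S$, $X=A,B,C,D$, to any abelian group $S$ with a linear character $\chi$, and realized them as covariant algebras of affine Lie algebras. Their structure theorems concern finite cyclic $S$ and faithful $\chi$. For odd $|S|$ they identified $\widehat X_S$ in terms of affine algebras (for type $D$ see also \cite{GLTW1}). For even $|S|$ they obtained homomorphisms to loop algebras, with large kernels containing the central element.

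In this paper, we determine the structure of $\widehat X_S$ for all pairs $(S,\chi)$, and we decide when two of these Lie algebras are isomorphic, assuming only that $\chi^4\neq 1$.

We now describe the results more precisely. Put
$$q=\chi^2,\qquad N=\text{the torsion subgroup of }\ker q,\qquad \bar S=S/N,$$
and let $n\le\infty$ be the order of $q$. The pair $(\bar S,q)$ defines a prime associative algebra $\cB$. Our first result (Theorem \ref{structure}) presents $\widehat X_S$ as a central extension of a Lie algebra of locally constant $\cB$-valued functions on the character group of $N$. The cocycle is an integral against Haar measure. For finite $S$ this gives a decomposition into affine and Heisenberg algebras, with explicit multiplicities and central elements (Theorem \ref{finite}). Even for cyclic groups this adds to \cite{GLTW2}. It identifies the kernels just mentioned, it exhibits factors of type $D^{(2)}$, and it corrects one case (Remark \ref{compare}).

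Our main result is Theorem \ref{main}. Since $\widehat B_S\cong\widehat C_S$, let $X,X'\in\{A,B,D\}$, and assume $\chi^4\ne1$ and $\chi'^4\ne1$. Then $\widehat X_S\cong\widehat{X'}_{S'}$ if and only if
\begin{itemize}
\item[(I1)] $X=X'$, and some group isomorphism $\bar S\to\bar S'$ carries $q$ to $q'$;
\item[(I2)] $|N_p|=|N'_p|$ for every prime $p$, where $N_p$ is the $p$-primary component;
\item[(I3)] in case $X\ne A$, also $|N/2N|=|N'/2N'|$ and $|2N|=|2N'|$.
\end{itemize}
All sizes are cardinal numbers, and isomorphisms of Lie algebras are not assumed to respect any grading. When $\chi^4=1$ these conditions remain sufficient but are no longer necessary (Remark \ref{sharp}). We do not list the additional isomorphisms in that case.

Several ingredients come from earlier work. For characters of infinite order we pass from Lie to associative isomorphisms through the solution of Herstein's conjectures by Beidar, Bre\v sar, Chebotar and Martindale \cite{BBCM,BCM}. A similar passage is made in \cite{CNP} for special linear Lie algebras over quantum tori. Lemma \ref{generation} adapts an argument of Herstein \cite{H}. Splitting a group algebra by means of divisibility is a classical device (cf.\ \cite{M}). For countable groups, part (1) of Proposition \ref{spaces} is a case of Akin's theorem on good measures \cite{A}, and our equivariant version is in the spirit of \cite{BKW}. The uncountable case parallels the classification of tensor products of matrix algebras in \cite{FK}. The step specific to the present algebras is Proposition \ref{rigid}, which recovers $(\bar S,q)$ from $\cB$ and the winding number defined by the central extension.

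The sections are arranged as follows. Section 2 contains the general structure theorem, and Section 3 treats finite groups. In Section 4 we classify the measure spaces that occur, and in Section 5 we study isomorphisms between the algebras $\cB$. The classification is completed in Section 6.

\section{Lie algebras $\widehat X_S$ and crossed products}

In this section, we rewrite $\widehat X_S$ in terms of a crossed product and then separate the roles of $N$ and $\bar S$. We first recall the definition from \cite{GLTW2}.

\begin{de}
The Lie algebra $\widehat A_S$ has a basis formed by a central element $\cc$ and elements $A_{\alpha,m}$ ($\alpha\in S$, $m\in\Z$), with
$$[A_{\alpha,m},A_{\beta,k}]=(\chi(m\beta-k\alpha)-\chi(k\alpha-m\beta))A_{\alpha+\beta,m+k}+m\delta_{\alpha+\beta,0}\delta_{m+k,0}\cc .$$
The subalgebras $\widehat B_S,\widehat C_S,\widehat D_S$ are the fixed points of the automorphisms $\tau_B,\tau_C,\tau_D$ which fix $\cc$ and send $A_{\alpha,m}$ respectively to
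$$-(-1)^mA_{-\alpha,m},\qquad -(-1)^m\chi(2\alpha)A_{-\alpha,m},\qquad -\chi(2\alpha)A_{-\alpha,m}.$$
\end{de}

We write $\fg\oplus_\kappa\C\cc$ for the central extension of $\fg$ by a $2$-cocycle $\kappa$. For an algebra $\cR$ with a $\C$-linear involution $\theta$, we write $\Sk(\cR,\theta)$ for the Lie algebra of skew elements.

For any character $q$ of $S$, let $\cA(S,q)$ be the associative algebra generated by the group algebra $\C[S]=\bigoplus_\alpha\C e^\alpha$ and a unit $u$, subject to $ue^\alpha=q(\alpha)e^\alpha u$. The monomials $e^\alpha u^m$ form a basis. Define a trace, a derivation and a skew bilinear form by
$$\tr(e^\alpha u^m)=\delta_{\alpha,0}\delta_{m,0},\qquad d(e^\alpha u^m)=me^\alpha u^m,\qquad \kappa(a,b)=\tr(d(a)b).$$
Then
\begin{equation}\label{cyclic}
\kappa(ab,c)=\kappa(a,bc)+\kappa(b,ca),
\end{equation}
so $\kappa$ is a Lie $2$-cocycle. For $\epsilon=\pm1$ and a character $\rho$ of $S$, the formulas
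$$\theta_{\epsilon,\rho}(e^\alpha)=\rho(\alpha)e^{-\alpha},\qquad\theta_{\epsilon,\rho}(u)=\epsilon u$$
define an involution preserving $\kappa$.

Let $V$ be the $\cA(S,q)$-module with basis $v_i$ ($i\in\Z$) and action $uv_i=v_{i+1}$, $e^\alpha v_i=q(\alpha)^{-i}v_i$. For $\rho=1$ or $q$, it carries a bilinear form satisfying $(av,v')=(v,\theta_{\epsilon,\rho}(a)v')$, namely
\begin{equation}\label{forms}
(v_i,v_j)=\epsilon^i\delta_{i+j,0}\quad(\rho=1),\qquad (v_i,v_j)=\epsilon^i\delta_{i+j,-1}\quad(\rho=q).
\end{equation}

From now on $q=\chi^2$, with $\epsilon=-1$ for $X=B,C$ and $\epsilon=1$ for $X=D$.

\begin{lem}\label{model}
We have $\widehat A_S\cong\cA(S,q)\oplus_\kappa\C\cc$, and $\widehat X_S\cong\Sk(\cA(S,q),\theta_{\epsilon,1})\oplus_\kappa\C\cc$ for $X\ne A$.
\end{lem}

\begin{proof}
Put $A_{\alpha,m}=\chi(m\alpha)e^\alpha u^m$. Then $A_{\alpha,m}A_{\beta,k}=\chi(m\beta-k\alpha)A_{\alpha+\beta,m+k}$, which gives the first assertion. The maps $\tau_B,\tau_C,\tau_D$ become $-\theta_{-1,1},-\theta_{-1,q},-\theta_{1,q}$. The automorphism $e^\alpha\mapsto\chi(\alpha)e^\alpha$, $u\mapsto u$ preserves $\kappa$ and conjugates $\theta_{\epsilon,q}$ to $\theta_{\epsilon,1}$.
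\end{proof}

For a torsion abelian group $M$, let $M^*=\Hom(M,\C^\times)$, a profinite group with Haar probability measure $\mu$. We write $C(Y,E)$ for the locally constant functions $Y\to E$, and $C(Y)=C(Y,\C)$. Fourier transform identifies $\C[M]$ with $C(M^*)$ and $\tr$ with integration. A subset of $M^*$, or a function on it, is called \emph{invariant} if it is invariant under inversion. An invariant clopen set without fixed points can be written as $W\sqcup W^{-1}$ with $W$ clopen, because it is covered by finitely many clopen sets disjoint from their inverses.

Suppose that $M$ is a torsion subgroup of an abelian group $G$. A \emph{section} is a homomorphism $s:G\to C(M^*)^\times$, $s(\alpha)(y)=s_y(\alpha)$, such that $s_y|_M=y$ for all $y$. Sections exist because $C(M^*)^\times$ is divisible. A section gives an algebra isomorphism
\begin{equation}\label{split}
\C[G]\to C(M^*,\C[G/M]),\qquad e^\alpha\mapsto\big(y\mapsto s_y(\alpha)e^{\bar\alpha}\big),
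\end{equation}
which carries $\tr$ to $\int\tr\,d\mu$. Put $\rho^s_y=(s_ys_{y^{-1}})^{-1}$, a character of $G/M$. The involution $e^\alpha\mapsto e^{-\alpha}$ becomes the map which replaces $y$ by $y^{-1}$ and then sends $e^{\bar\alpha}$ to $\rho^s_y(\bar\alpha)e^{-\bar\alpha}$.

\begin{lem}\label{sections}
Let $\rho$ be a homomorphism from $G/M$ to the group of invariant functions in $C(M^*)^\times$. If $\rho$ agrees with $\rho^s$ on the elements of order $2$, then $\rho=\rho^{s'}$ for some section $s'$.
\end{lem}

\begin{proof}
The rule $\eta(2\alpha)=\rho^s(\alpha)/\rho(\alpha)$ defines a homomorphism on $2(G/M)$. The invariant invertible functions form a divisible group, so $\eta$ extends to $G/M$ with invariant values. Take $s'=s\eta$.
\end{proof}

Let $N$, $\bar S$ and $n$ be as in the introduction, and put
$$\cB=\cA(\bar S,q),\qquad F=\{y\in N^*\mid y^2=1\}=(N/2N)^*.$$
The kernel of $q$ on $\bar S$ is torsion-free, so $\bar S$ has at most one element of order $2$. If it has none, put $F_1=F$. Otherwise lift that element to $\alpha_0\in S$ and put $\nu=2\alpha_0\in N$. Every element of order $2$ in $S$ lies in $N$, so $\nu\notin2N$. In this case put
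$$F_1=\{y\in F\mid y(\nu)=-1\},$$
a coset of an open subgroup of index $2$ in $F$. In both cases put $F_0=F\setminus F_1$.

\begin{thm}\label{structure}
Let $S$ and $\chi$ be arbitrary. Choose any invariant clopen set $Y_1\subset N^*$ with $Y_1\cap F=F_1$. Put $\rho_y=q$ for $y\in Y_1$, and $\rho_y=1$ otherwise. There is an isomorphism $\cA(S,q)\cong C(N^*,\cB)$ under which $\kappa$ and $\theta_{\epsilon,1}$ become
$$\kappa(a,b)=\int\kappa(a(y),b(y))\,d\mu(y),\qquad(\theta a)(y)=\theta_{\epsilon,\rho_y}(a(y^{-1})).$$
Consequently
$$\widehat A_S\cong C(N^*,\cB)\oplus_\kappa\C\cc,\qquad \widehat X_S\cong\Sk(C(N^*,\cB),\theta)\oplus_\kappa\C\cc\quad(X\neq A).$$
\end{thm}

\begin{proof}
Apply (\ref{split}) to $N\subset S$ and send $u$ to $u$. This gives the theorem with $\rho^s$ in place of $\rho$. By Lemma \ref{sections} it remains to arrange that $\rho^s_y(\bar\alpha_0)=\rho_y(\bar\alpha_0)$ for all $y$, when $\alpha_0$ exists. For $y\in F$ this holds because $\rho^s_y(\bar\alpha_0)=y(\nu)$ and $q(\alpha_0)=-1$. Hence the set where these two signs differ has the form $W\sqcup W^{-1}$. Multiplying $s_y$ by $q$ for $y\in W$ corrects the sign on exactly that set.
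\end{proof}

\section{Finite groups and affine Kac-Moody algebras}

In this section, we make Theorem \ref{structure} explicit for finite $S$. For a matrix Lie algebra $\fg$, write $\fg^{(1)}=\fg\otimes\C[t^{\pm1}]$. With $z^2=t$ and an orthogonal reflection $J$, put
\begin{align*}
\fgl_n^{(2)}&=\{a\in\fgl_n^{(1)}\mid a(-t)=-a(t)^T\},\\
\fso_n^{(2)}&=\{a\in\fso_n\otimes\C[z^{\pm1}]\mid a(-z)=Ja(z)J\}.
\end{align*}
On each of these algebras, let $\kappa_0(a,b)$ be the constant term of $\Tr(t\frac{da}{dt}\,b)$.

\begin{lem}\label{blocks}
Suppose that $\bar S$ is finite, hence cyclic of order $n$. Then $\cB\cong\fgl_n^{(1)}$ as Lie algebras, and $\Sk(\cB,\theta_{\epsilon,\rho})$ is given by the following table. In each case $\kappa$ is cohomologous to $\kappa_0$.
$$\begin{array}{c|ccc}
 & n\text{ odd},\ \rho=q\ \ & n\text{ even},\ \rho=q\ \ & n\text{ even},\ \rho=1\\ \hline
\epsilon=-1&\fgl_n^{(2)}&\fsp_n^{(1)}&\fso_n^{(2)}\\
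\epsilon=1&\fso_n^{(1)}&\fso_n^{(1)}&\fso_n^{(2)}
\end{array}$$
\end{lem}

\begin{proof}
The element $t=u^n$ is central, and $V$ is free over $\C[t^{\pm1}]$ on $v_0,\dots,v_{n-1}$. The algebra $\C[\bar S]$ acts as the constant diagonal matrices, and $u$ acts as a cyclic matrix with nonzero entries $1,\dots,1,t$. Hence $\cB=M_n(\C[t^{\pm1}])$. The trace $\tr$ is the constant term of $\frac1n\Tr$, and $d=nt\frac{d}{dt}+\ad\diag(0,\dots,n-1)$. An inner derivation contributes a coboundary, so $\kappa$ is cohomologous to $\kappa_0$.

The involution sends $t$ to $\epsilon^nt$. It is the adjoint for the form $\langle v,v'\rangle=\sum_r(v,t^{-r}v')t^r$ obtained from (\ref{forms}). For $\rho=q$ the Gram matrix is $tG$, where $G_{ij}=\epsilon^i\delta_{i+j,n-1}$. Since $G^T=\epsilon^{n-1}G$, this gives the first two columns.

For $\rho=1$ and $n$ even, the nonzero entries are $\langle v_0,v_0\rangle=1$ and $\langle v_i,v_{n-i}\rangle=\epsilon^it$ for $0<i<n$. In the basis $zv_0,v_1,\dots,v_{n-1}$ the Gram matrix is $t$ times a constant symmetric matrix. The elements of $\cB$ are then the matrices with $a(-z)=Ja(z)J$, where $J=\diag(-1,1,\dots,1)$. This change of basis alters $t\frac d{dt}$ only by an inner derivation.
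\end{proof}

\begin{thm}\label{finite}
Let $S$ be any finite abelian group and $\chi$ any character. Put $k=|S|/n$ and $f=|\{\alpha\in S\mid2\alpha=0\}|$. Then $\widehat X_S$ is a central extension of the direct sum of loop algebras with the following multiplicities.
$$\begin{array}{l|ccccc}
&\fgl_n^{(1)}&\fgl_n^{(2)}&\fsp_n^{(1)}&\fso_n^{(1)}&\fso_n^{(2)}\\ \hline
A&k&0&0&0&0\\
B,C;\ n\text{ odd}&(k-f)/2&f&0&0&0\\
B,C;\ n\text{ even}&(k-f)/2&0&f/2&0&f/2\\
D;\ n\text{ odd}&(k-f)/2&0&0&f&0\\
D;\ n\text{ even}&(k-f)/2&0&0&f/2&f/2
\end{array}$$
Distinct summands are orthogonal for the cocycle. On each summand the cocycle is $\kappa_0/k$, except that it is $2\kappa_0/k$ on $\fgl_n^{(1)}$ when $X\neq A$.
\end{thm}

\begin{proof}
Here $|N^*|=k$ and $|F|=f$. In Theorem \ref{structure}, each point of $N^*$ contributes a copy of $\cB$ in type $A$. In the other types, each pair $y\ne y^{-1}$ contributes a copy of $\cB$, with measure $2/k$, and each $y\in F$ contributes $\Sk(\cB,\theta_{\epsilon,\rho_y})$. We have $F_1=F$ for odd $n$, and $|F_0|=|F_1|$ for even $n$. Now apply Lemma \ref{blocks}.
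\end{proof}

\begin{rem}\label{levels}
By \cite[Chapters 7, 8]{K}, the five columns give the derived affine algebras of types $A_{n-1}^{(1)}$, $A_{n-1}^{(2)}$, $C_{n/2}^{(1)}$, $B_{(n-1)/2}^{(1)}$ or $D_{n/2}^{(1)}$, and $D_{n/2}^{(2)}$. The scalar matrices in the first two columns add Heisenberg factors. The usual conventions apply in low rank. In particular $\fso_3^{(1)}\cong\fso_4^{(2)}\cong\fsl_2^{(1)}$ and $\fso_4^{(1)}\cong\fsl_2^{(1)}\oplus\fsl_2^{(1)}$. Comparing $\Tr$ with the normalized invariant form shows that the canonical central element of each affine factor is $\ell\cc/k$. Here $\ell=1$ in type $A$ and for $\fsp_n^{(1)}$, $\ell=4$ for $\fso_3^{(1)}$, and $\ell=2$ in all other cases.
\end{rem}

\begin{rem}\label{compare}
Let $\chi$ be faithful. If $|S|$ is odd, then $k=f=1$ and we recover \cite[Theorem 5.3]{GLTW2}. If $|S|=2l$, then $n=l$ and $k=f=2$. There are two summands, and the maps constructed in \cite{GLTW2} project onto one of them. For even $l$ and $X\ne A$, the other summand is $\fso_l^{(2)}$. For odd $l$ and $X=C$, both summands are $\fgl_l^{(2)}$, whereas Theorem 5.15 in the arXiv version of \cite{GLTW2} asserts an epimorphism onto the untwisted loop algebra. The map given there is not onto: in degree zero its image has dimension $(l-1)/2$ and its target has dimension $l$.
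\end{rem}

\section{Character groups of torsion groups}

In this section, $N$ and $N'$ are arbitrary torsion abelian groups. We determine when $N^*$ and $N'^*$ can be identified in the way required by Theorem \ref{structure}. A map is called \emph{equivariant} if it commutes with inversion. For $\nu\in N\setminus 2N$, write $F(\nu)=\{y\in F\mid y(\nu)=-1\}$.

\begin{prop}\label{spaces}
{\rm(1)} There is a measure-preserving homeomorphism $N^*\to N'^*$ if and only if $|N_p|=|N_p'|$ for all primes $p$.

{\rm(2)} There is an equivariant one if and only if, in addition, $|N/2N|=|N'/2N'|$ and $|2N|=|2N'|$. In that case, given $\nu\in N\setminus2N$ and $\nu'\in N'\setminus2N'$, it can be chosen to map $F(\nu)$ onto $F(\nu')$.
\end{prop}

\begin{proof}
Every clopen set is a union of cosets of $M^\perp$ for all sufficiently large finite subgroups $M\subset N$. So the measures of clopen sets generate the group $\Omega=\bigcup_M|M|^{-1}\Z$. Moreover:
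\begin{itemize}
\item[$(*)$] a clopen set can be partitioned into clopen sets having any prescribed positive measures in $\Omega$ with the correct sum.
\end{itemize}

\emph{Necessity.} The group $\Omega$ determines whether $N_p$ is finite, and its order if so. Suppose that $|N_p|>|N'_p|\ge\aleph_0$, and let $\Phi:\C[N]\to\C[N']$ be the trace-preserving isomorphism induced by the homeomorphism. By enlarging subgroups alternately, countably many times, we find $M\subset N$ and $M'\supset N_p'$ of cardinality $|N'_p|$ with $\Phi(\C[M])=\C[M']$. Then $\Phi$ intertwines the orthogonal projections onto these subalgebras for the form $\tr(ab)$. These projections are given by averaging over $M^\perp$ and $M'^\perp$.

Since $N'/M'$ has no $p$-torsion, the average of an idempotent of $\C[N']$ takes rational values with denominators prime to $p$. On the other hand, take $\alpha\in N_p\setminus M$. The average of the indicator function of $\langle\alpha\rangle^\perp$ takes the value $[\langle\alpha\rangle:\langle\alpha\rangle\cap M]^{-1}$, a positive power of $1/p$. This is a contradiction.

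For (2), we have $\dim C(F)=|N/2N|$, and $\mu(F)=1/|2N|$, read as $0$ when $2N$ is infinite. In the latter case $|2N|$ is the least number of clopen sets with intersection $F$. Indeed, $F=\bigcap_{\alpha\in2N}\langle\alpha\rangle^\perp$, and every clopen set containing $F$ contains $M^\perp$ for some finite $M\subset2N$.

\emph{Sufficiency for countable groups.} Here $\Omega=\Omega'$. Use $(*)$ to refine matching finite partitions alternately on the two sides, exhausting the countably many clopen sets. This shows that any two clopen sets of equal measure in $N^*$ and $N'^*$ are homeomorphic by a measure-preserving map, which proves (1).

For (2), put $F_1=F(\nu)$, or $F_1=F$ if no $\nu$ is given, and put $F_0=F\setminus F_1$. If $2N$ is finite, then $N^*=F_0\sqcup F_1\sqcup W\sqcup W^{-1}$ with clopen parts, and we apply the preceding statement to $F_0$, $F_1$ and $W$.

Suppose that $2N$ is infinite, so that $\mu(F)=0$. The sets $F_i$ and $F_i'$ are homeomorphic, being either finite of the same size or Cantor sets. Call a finite clopen partition \emph{admissible} if inversion permutes its blocks and each invariant block meets $F$. Every finite clopen partition has an admissible refinement. A \emph{matching} is an equivariant measure-preserving bijection $U\mapsto U'$ between admissible partitions such that $U\cap F_i$ is homeomorphic to $U'\cap F_i'$ for $i=0,1$. The trivial partitions match. To run the same alternating construction, it suffices to extend a matching to an admissible refinement on one side.

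For a pair of blocks exchanged by inversion, use $(*)$. Now let an invariant block $U$ be divided into invariant blocks $U_a$ and pairs $W_b,W_b^{-1}$. Transport the partition $\{U_a\cap F\}$ to $U'\cap F'$, respecting $F_0$ and $F_1$. Since $\mu(F')=0$, the resulting pieces can be enclosed in disjoint invariant clopen sets $U_a''\subset U'$ with $\mu(U_a'')<\mu(U_a)$. We claim that
$$\delta_a=\tfrac12\big(\mu(U_a)-\mu(U_a'')\big)\in\Omega.$$
This is clear if $N_2$ is infinite. Otherwise take large finite subgroups $M\supset N_2$ and $M'\supset N'_2$ of the same order. The invariant cosets of $M^\perp$ correspond bijectively to the points of $F$, and likewise for $M'$. So $|M|\mu(U_a)$ and $|M|\mu(U_a'')$ are both congruent to $|U_a\cap F|$ modulo $2$, which proves the claim.

Write $U'\setminus\bigcup_aU_a''=E\sqcup E^{-1}$. By $(*)$, we can divide $E$ into sets $E_a$ and $W_b'$ of measures $\delta_a$ and $\mu(W_b)$. Put $U_a'=U_a''\cup E_a\cup E_a^{-1}$. This extends the matching.

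\emph{Sufficiency in general.} By Kulikov's theorem \cite{Fu}, $N$ has a pure subgroup $M$ which is a direct sum of cyclic groups, with $N/M$ divisible. The quotient is a direct sum of quasicyclic groups. By purity, some elementary abelian subgroup of $N$ maps isomorphically onto the subgroup of $N/M$ killed by $2$. Choose a section $s$ trivial on it. Then Lemma \ref{sections} applies with $\rho=1$, and (\ref{split}) gives an equivariant measure-preserving homeomorphism $N^*\cong M^*\times(N/M)^*$ over $M^*$. As $N=M+2N$, we may take $\nu\in M$. By the necessity part, $M\oplus N/M$ has the same invariants as $N$. We may therefore assume that
$$N=\bigoplus_{i\in I}G_i,\qquad N'=\bigoplus_{i\in I'}G'_i,$$
with countable summands, and with $\nu\in G_{i_0}$, $\nu'\in G'_{i_0'}$.

Let $\Delta$ run through the functors $G\mapsto G_p$, and in case (2) also through $G\mapsto G/2G$ and $G\mapsto 2G$. Put $I_\Delta=\{i\mid\Delta(G_i)\ne0\}$, and define $I'_\Delta$ similarly. If $\Delta(N)$ is countable, declare all elements of the countable set $I_\Delta\sqcup I'_\Delta$ equivalent. Otherwise $|I_\Delta|=|I'_\Delta|$ is uncountable, and we divide $I_\Delta\sqcup I'_\Delta$ into classes containing exactly $\aleph_0$ elements from each side. Also declare $i_0$ equivalent to $i_0'$.

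These countably many relations generate an equivalence relation on $I\sqcup I'$ with countable classes. For each class, the corresponding summands of $N$ and $N'$ are countable and have the same invariants. Take the product of the homeomorphisms provided by the countable case.
\end{proof}

\section{Isomorphisms of the associative algebras}

In this section, we show that $\cB=\cA(\bar S,q)$ and its cocycle determine $(\bar S,q)$. We use only that $K=\ker(q|_{\bar S})$ is torsion-free. Define the \emph{winding number} of a unit $a$ by
$$w(a)=\kappa(a,a^{-1})=\tr(d(a)a^{-1}).$$
It is a homomorphism $\cB^\times\to\C$ with $w(u)=1$, and it vanishes on $\C[\bar S]^\times$.

Let $S_1=T\oplus\Lambda$ be a finitely generated subgroup of $\bar S$, with $T$ finite of order $m$ and $\Lambda$ free. Put $\pi=\frac1m\sum_{\tau\in T}e^\tau$. Since $q$ is faithful on $T$, the elements $E_{ij}=u^i\pi u^{-j}$, $0\le i,j<m$, form a full set of matrix units. They give
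$$\cA(S_1,q)=M_m(\cD),\qquad\cD={\rm span}\{e^\alpha u^k\mid(\alpha,k)\in\Gamma\},\qquad\Gamma=\Lambda\oplus m\Z.$$
The algebra $\cD$ is a $\Gamma$-graded domain. For $\lambda\in\Hom(\Gamma,\R)$, let $\partial_\lambda$ be the derivation acting by $\lambda(\gamma)$ in degree $\gamma$. Let $\deg_\lambda x$ be the maximum of $\lambda$ on the support of $x\in\cD$. For a matrix, apply $\partial_\lambda$ to each entry and take the maximum of $\deg_\lambda$ over the entries. Put
$$w_\lambda(a)=\sum_i\tr\big((\partial_\lambda(a)a^{-1})_{ii}\big)\qquad\text{for }a\in GL_m(\cD).$$

\begin{lem}\label{det}
There is a homomorphism $\det:GL_m(\cD)\to\Gamma$ such that
$$w_\lambda(a)=\lambda(\det a)\le m\deg_\lambda a\qquad\text{for all }\lambda.$$
The second component of $\det a$ is $m\,w(a)$. In particular $w(\cB^\times)=\Z$.
\end{lem}

\begin{proof}
Fix $\lambda_0$ and a total order on $\Gamma$ for which $\lambda_0$ is nondecreasing. Embed $\cD$ in the Mal'cev--Neumann division ring \cite{N} of series in which every nonempty subset of the support has a greatest element. The trace and all $\partial_\lambda$ extend to this ring, and each $w_\lambda$ remains a homomorphism. It vanishes on elementary and permutation matrices. On $\diag(x,1,\dots,1)$ it takes the value $\lambda(\gamma)$, where $\gamma$ is the leading exponent of $x$.

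Reduce $a$ to a diagonal matrix by row and column operations, always choosing a pivot of greatest leading exponent. The leading exponents $\gamma_i$ of the diagonal entries then satisfy $\lambda_0(\gamma_i)\le\deg_{\lambda_0}a$, and $w_\lambda(a)=\lambda(\sum\gamma_i)$ for every $\lambda$. The last identity shows that $\det a=\sum\gamma_i$ does not depend on the choices.

Finally, if $\lambda$ is the second coordinate, then $d-\partial_\lambda$ is inner, so $w_\lambda=mw$. Every unit of $\cB$ is a unit of some $\cA(S_1,q)$.
\end{proof}

\begin{lem}\label{intertwiner}
Let $\tilde u\in\cB^\times$ have $w(\tilde u)=1$, and suppose that $\Ad\tilde u$ is diagonalizable. Then $\tilde ug=gfu$ for some nonzero $g\in\cB$ and some $f\in\C[\bar S]^\times$.
\end{lem}

\begin{proof}
Choose $S_1$ with $\tilde u\in GL_m(\cD)$, and write $\det\tilde u=(\alpha,m)$. Put $f=\pi e^\alpha+1-\pi$ and $b=fu$. Then $\det b=\det\tilde u$. The operator $\Ad b$ is diagonalizable, because $u\mapsto fu$ extends to an automorphism of $\cB$ fixing $\C[\bar S]$.

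Let $a$ be $\tilde u$ or $b$. The elements $a^kE_{ij}a^{-k}$, $k\in\Z$, span a finite-dimensional space. Since $\cD$ is a graded domain,
$$\deg_\lambda a^k+\deg_\lambda a^{-k}=\max_{i,j}\deg_\lambda(a^kE_{ij}a^{-k})\le c_\lambda$$
for a constant $c_\lambda$. Lemma \ref{det}, applied to $a^{-k}$, now gives $\deg_\lambda a^k\le c_\lambda+\frac km\lambda(\det a)$ for all $k\in\Z$. Hence $\deg_\lambda(\tilde u^kb^{-k})$ is bounded above for each $\lambda$. The elements $\tilde u^kb^{-k}$ therefore span a nonzero finite-dimensional space, which is stable under $x\mapsto\tilde uxb^{-1}$. Take $g$ to be an eigenvector, and absorb the eigenvalue into $f$.
\end{proof}

The centralizer of $u$ in $\cB$ is $H=\C[K][u^{\pm1}]$, the group algebra of a torsion-free abelian group. It is a domain with greatest common divisors, and its units are scalar multiples of monomials. Let $\tilde H$ be its field of fractions. Localizing at $H\setminus\{0\}$ gives
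$$\cB=\bigoplus_{\alpha\in\bar S/K}e^\alpha H\ \subset\ \cQ=\bigoplus_{\alpha\in\bar S/K}e^\alpha\tilde H.$$
The summands are the eigenspaces of $\Ad u$, and every nonzero eigenvector is invertible in $\cQ$. Each nonzero ideal of $\cB$ contains such an eigenvector, so $\cB$ is prime. The ring $\cQ$ is a directed union of Noetherian rings, so one-sided inverses in $\cQ$ are two-sided.

\begin{prop}\label{rigid}
Let $\Phi:\cB'\to\cB$ be an algebra isomorphism with $w\circ\Phi=\pm w'$. Then $(\bar S',q')\cong(\bar S,q)$, and $\Phi(\C[\bar S'])=g\,\C[\bar S]g^{-1}$ for some $g\in\cB^\times$.
\end{prop}

\begin{proof}
The automorphism $e^\alpha\mapsto e^{-\alpha}$, $u\mapsto u^{-1}$ reverses $w$, and the automorphisms $u\mapsto fu$ preserve $w$. All of them preserve $\C[\bar S]$. Composing $\Phi$ with these and using Lemma \ref{intertwiner}, we may assume that $w\circ\Phi=w'$ and that $\tilde ug=gu$, where $\tilde u=\Phi(u')$ and $g\ne0$.

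Write $g=\sum_ie^{\alpha_i}g_i$ with $g_i\in H$ and the $\alpha_i$ distinct modulo $K$. Dividing on the right by their greatest common divisor, we may assume that
\begin{equation}\label{coprime}
h\in\tilde H\ \text{ and }\ g_ih\in H\text{ for all }i\quad\Longrightarrow\quad h\in H.
\end{equation}
The left ideal $\cQ g$ is stable under $\Ad u$, so it contains a unit. Thus $g$ is invertible in $\cQ$.

For $\gamma\in\bar S'$, the element $x_\gamma=g^{-1}\Phi(e^\gamma)g$ is an eigenvector of $\Ad u$ with eigenvalue $q'(\gamma)$. So $x_\gamma=he^\alpha$ with $h\in\tilde H$ and $q(\alpha)=q'(\gamma)$. Since $gh=\Phi(e^\gamma)ge^{-\alpha}\in\cB$, condition (\ref{coprime}) gives $h\in H$. The same argument applies to $x_\gamma^{-1}=x_{-\gamma}$, so $h$ is a unit of $H$. Hence
$$x_\gamma\in\C^\times e^{\beta(\gamma)}u^{j(\gamma)},\qquad q(\beta(\gamma))=q'(\gamma),$$
for homomorphisms $\beta:\bar S'\to\bar S$ and $j:\bar S'\to\Z$.

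We also have $g^{-1}\tilde ug=u$. It follows that $g^{-1}\cB g\subset\cB$, so $g\cB$ is a two-sided ideal. Being stable under $\Ad u$, it contains every $g_i$. Thus $g^{-1}g_i\in\cB$ for all $i$. Applying (\ref{coprime}) to the coefficients of $g^{-1}$ gives $g^{-1}\in\cB$.

Therefore $j(\gamma)=w(x_\gamma)=w'(e^\gamma)=0$. The elements $x_\gamma u^k$ form a basis of $\cB$, so $\beta$ is bijective.
\end{proof}

\section{Isomorphisms of the Lie algebras $\widehat X_S$}

In this section, we prove the classification. Until Theorem \ref{main} we assume that $X\in\{A,B,D\}$ and $\chi^4\ne1$, that is, $n\ge3$. Primes refer to a second set of data with the same properties.

\subsection{The associative envelope}

For $X\ne A$, let $Y=N^*$ and let $\iota$ be inversion. For $X=A$, let $Y=N^*\times\{\pm1\}$ and $\iota(y,j)=(y,-j)$, and put $\epsilon=1$ and $\rho_y=1$. Let $\mu$ be the Haar probability measure of $Y$. We now write $F$ for the fixed set of $\iota$, which is empty exactly in type $A$. Put
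$$\cR=C(Y,\cB),\qquad(\theta a)(y)=\theta_{\epsilon,\rho_y}(a(\iota y)),\qquad\fg=\Sk(\cR,\theta).$$
With $\kappa$ defined by integration over $Y$, Theorem \ref{structure} gives $\widehat X_S\cong\fg\oplus_\kappa\C\cc$ in every type.

Each monomial of $\cB$ is central or a commutator, and two monomials with central product commute. Hence $\cR=\cZ\oplus[\cR,\cR]$, where $\cZ=C(Y,Z)$ is the center of $\cR$ and the domain $Z\subset H$ is the center of $\cB$. Let $\cZ^+$ and $\fz$ be the symmetric and skew parts of $\cZ$. Then
$$\fg=\fz\oplus\fs,\qquad\fs=\fg\cap[\cR,\cR].$$
We write $\langle E\rangle$ for the associative subalgebra generated by a set $E$, with no unit adjoined.

\begin{lem}\label{generation}
We have $\langle\fs\rangle=\cR$ and $[\fg,\fg]=[\fs,\fs]=\fs$. The center of $\fg$ is $\fz$.
\end{lem}

\begin{proof}
The algebra $\cR$ contains units $x,u$ with
$$ux=\zeta xu,\qquad\zeta^2\ne1,\qquad\theta x=x^{-1},\qquad\theta u=\epsilon u.$$
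Indeed, take $x=e^\alpha$ with $q(\alpha)^2\ne1$, using $\cR\cong\cA(S,q)$ if $X\neq A$ and constant functions if $X=A$. For $j=\pm1$ put $a_j=f_j(x)u^j$, where $f_j=1$ if $\epsilon=-1$, and $f_j=x-\zeta^{-j}x^{-1}$ if $\epsilon=1$. Let $b$ range over the span of $b_1=x-x^{-1}$ and $b_2=x^2-x^{-2}$. These elements all lie in $\fs$, and
$$[a_j,b^2]u^{-j}=f_j(x)\big(b(\zeta^jx)^2-b(x)^2\big).$$

For fixed $j$, a common zero $x_0\in\C^\times$ of these Laurent polynomials satisfies $\zeta^jx_0^2=1$. Otherwise $f_j(x_0)\ne0$, and both $b_1^2$ and $b_1b_2=b_1^2\cdot(x+x^{-1})$ take equal values at $x_0$ and $\zeta^jx_0$. This forces $\zeta^2=1$ or $\zeta^jx_0^2=1$, a contradiction. Since $\zeta\ne\zeta^{-1}$, there is no zero common to both values of $j$. Hence
\begin{equation}\label{unit}
\sum_{a,b\in\fs}[a,b^2]\cR=\cR.
\end{equation}

For $b\in\fg$ we have $[b^2,\cR]\subset\langle\fg\rangle$. This is clear for skew elements, and for symmetric $r$ it follows from $[b^2,r]=[b,br+rb]$. The identity $[b^2,a]r=[b^2,ar]-a[b^2,r]$ and (\ref{unit}) now give $\cR=\langle\fg\rangle=\cZ+\cZ\langle\fs\rangle$.

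For $a,b\in\fs$, the element $h=[a,b^2]$ is a symmetric commutator, so $h\fz\subset\fs$. Also $h\cZ^+\subset\langle\fs\rangle$, since $\cZ^+\fs\subset\fs$. Thus $h\cR\subset\langle\fs\rangle$, and (\ref{unit}) gives $\langle\fs\rangle=\cR$.

It follows that the center of $\fg$ is $\fz$. The identity $[ab,r]=[a,br]+[b,ra]$ gives $[\cR,\cR]=[\fs,\cR]$. Taking skew parts, we get $\fs=[\fs,\fg]=[\fs,\fs]$.
\end{proof}

\begin{lem}\label{cocycle}
{\rm(1)} Let $\psi$ be a $\theta$-invariant skew form on $\cR$ satisfying {\rm(\ref{cyclic})}. If $\psi$ is a coboundary on $\fs$, then $\psi(a,a^{-1})=0$ for all $a\in\cR^\times$.

{\rm(2)} An isomorphism $\widehat X_S\to\widehat{X'}_{S'}$ induces an isomorphism $\phi:\fg\to\fg'$ such that $\phi^*\kappa'-\lambda\kappa$ is a coboundary for some $\lambda\in\C^\times$.
\end{lem}

\begin{proof}
(1) Let $\psi(a,b)=f([a,b])$ on $\fs$. Extend $f$ by zero on $\fz$ and on the symmetric elements, and subtract $f([\cdot,\cdot])$ from $\psi$. This preserves the hypotheses and the values $\psi(a,a^{-1})$, so we may assume $\psi(\fs,\fs)=0$. By $\theta$-invariance, $\fs$ is orthogonal to all symmetric elements. By (\ref{cyclic}), $\psi([\cR,\cR],\cZ)=0$. Thus $\psi(\fs,\cR)=0$. Now (\ref{cyclic}) and Lemma \ref{generation} give $\psi=0$.

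(2) Since $\kappa(u,u^{-1})=1$, part (1) shows that $\kappa$ is not a coboundary on $\fg$. So $\cc$ lies in the derived algebra of $\widehat X_S$. As $\fz\cap\fs=0$, the line $\C\cc$ is the intersection of the center with the derived algebra. It is therefore preserved by isomorphisms, and (2) follows.
\end{proof}

\subsection{Extension of Lie isomorphisms}

Suppose first that $n$ is finite. Then $Z=\C[K][u^{\pm n}]$, and $\cB$ is free of rank $n^2$ over $Z$. Each algebra homomorphism $\xi:\cZ\to\C$ gives an evaluation
$$\ev_\xi:\cR\to\cR/(\ker\xi)\cR\cong M_n(\C).$$
Call $\xi$ \emph{fixed} if $\xi\theta=\xi$. Non-fixed $\xi$ exist if and only if $\fz\ne0$. The image $\ev_\xi(\fs)$ is $\fsl_n$ if $\xi$ is not fixed, and it is $\fso_n$ or $\fsp_n$ if $\xi$ is fixed.

\begin{lem}\label{quotients}
Let $n$ be finite. Every surjection from $\fs$ onto a finite-dimensional simple Lie algebra factors through some $\ev_\xi$. Every surjection $\fs\to\fsl_n$ extends to an algebra homomorphism $\cR\to M_n(\C)$.
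\end{lem}

\begin{proof}
Let $I$ be the kernel. For $z\in\cZ^+$ we have $[zI,\fs]=[I,z\fs]\subset I$, so $zI\subset I$. Thus $\cZ^+$ acts on the quotient through its centroid $\C$. Let $\mathfrak m\subset\cZ^+$ be the kernel of this action. The surjection factors through $\fs/\mathfrak m\fs$, which embeds in $\cR/\mathfrak m\cR$ because $\fs$ is a $\cZ^+$-direct summand of $\cR$.

The symmetric part of $\cZ/\mathfrak m\cZ$ is $\C$. So either its skew part contains a unit, or its skew part has square zero. In the first case $\cZ/\mathfrak m\cZ=\C\times\C$ with the exchange involution, and $\fs/\mathfrak m\fs\cong\fsl_n$ by a non-fixed evaluation. In the second case there is a fixed evaluation whose kernel on $\fs/\mathfrak m\fs$ is an abelian ideal. This proves the first assertion.

By dimension, a surjection onto $\fsl_n$ is a non-fixed evaluation followed by an automorphism of $\fsl_n$. It is therefore conjugate to the restriction of $\ev_\xi$ or of $a\mapsto\ev_\xi(\theta a)^T$. Both are algebra homomorphisms.
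\end{proof}

For $n=\infty$ we use the following known result. It is \cite[Theorem 6.15]{BCM} (see also \cite{BBCM} and \cite[Theorem 4.3]{Br}), whose hypothesis is that the image be a $9$-free set. That hypothesis holds here because a noncentral Lie ideal of the skew elements of a prime non-PI algebra is $d$-free for all $d$, and so is every larger set \cite[Chapters 3, 5]{BCM}.

\begin{thm}\label{FI}
Let $\fl$ be a Lie ideal of the skew elements of a complex algebra with involution. Let $P$ be a prime complex algebra with involution which satisfies no polynomial identity, and let $Q$ be its maximal left ring of quotients. Suppose that the image of a Lie homomorphism $\psi:\fl\to P$ contains a noncentral Lie ideal of the skew elements of $P$. Then there is a ring homomorphism $\Psi:\langle\fl\rangle\to Q$ such that $\Psi(a)-\psi(a)$ is central in $Q$ for all $a\in\fl$.
\end{thm}

Call $(X,S,\chi)$ \emph{exceptional} if $X\ne A$, both $\bar S$ and $2N$ are finite, and $\epsilon^n=1$.

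\begin{prop}\label{extend}
Let $\phi:\fg\to\fg'$ be an isomorphism. If one of the two triples is not exceptional, then neither is, and $\phi|_\fs$ extends to an isomorphism $\Phi:(\cR,\theta)\to(\cR',\theta')$.
\end{prop}

\begin{proof}
By Lemma \ref{generation}, $\phi(\fs)=\fs'$ and $\phi(\fz)=\fz'$. It suffices to extend $\phi|_\fs$ and its inverse to algebra homomorphisms. The extensions are then mutually inverse and commute with the involutions, because $\fs$ and $\fs'$ generate.

Suppose that $n'=\infty$. The prime algebra $\cB'$ has the infinite-dimensional simple module $V$, whose endomorphisms are scalars. By Kaplansky's theorem, $\cB'$ is not PI. For $y\in Y'$, the image of the map $a\mapsto\phi(a)(y)$ on $\fs$ contains the skew part of $[\cB',\cB']$, so Theorem \ref{FI} applies to this map. As $\fs$ is perfect, the resulting homomorphism on $\cR=\langle\fs\rangle$ agrees with it on $\fs$. Letting $y$ vary, we obtain a homomorphism extending $\phi|_\fs$. It is $\C$-linear and has image $\langle\fs'\rangle=\cR'$. Hence $\cR$ is not PI, so $n=\infty$, and the same argument applies to $\phi^{-1}$. The case $n=\infty$ is symmetric.

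Now let $n,n'$ be finite. For a non-exceptional triple, the non-fixed evaluations separate the elements of $\cR$. Indeed, either $F$ has empty interior, or $\theta_{\epsilon,\rho}$ acts nontrivially on the domain $Z$ because $K\ne0$ or $\epsilon^n=-1$. For an exceptional triple, the functions in $\fs$ supported on $F$ form a nonzero ideal, and by Lemma \ref{quotients} every surjection onto $\fsl_n$ kills it.

If one triple is not exceptional, then $\fz$ and $\fz'$ are nonzero. So $\fsl_n$ and $\fsl_{n'}$ are the finite-dimensional simple quotients of largest dimension, and $n=n'$. By the preceding paragraph the other triple is not exceptional either. Apply Lemma \ref{quotients} to $\ev_{\xi'}\circ\phi$ for all non-fixed $\xi'$. Since these evaluations separate $\cR'$, we obtain an extension $\cR\to\cR'$. The same argument applies to $\phi^{-1}$.
\end{proof}

\subsection{The exceptional case}

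Let $\fl$ be the quotient of a derived affine Kac-Moody algebra by its center. We use three standard facts. The Lie algebra $\fl$ is perfect, centerless and directly indecomposable. The derived affine algebra is its universal central extension \cite{W}. An isomorphism between derived affine algebras preserves the canonical central element up to sign, by the conjugacy theorem \cite[Theorem 2]{PK}. We call the cocycle on $\fl$ corresponding to the canonical central element \emph{normalized}.

\begin{prop}\label{exceptional}
If both triples are exceptional and $\widehat X_S\cong\widehat{X'}_{S'}$, then {\rm(I1)--(I3)} hold.
\end{prop}

\begin{proof}
Let $\phi$ and $\lambda$ be as in Lemma \ref{cocycle}. Put $r=|2N|$, so that $\mu(F)=1/r$. By Theorem \ref{structure} and Lemma \ref{blocks},
$$\fs=\bigoplus_iC(W_i,\fl_i)$$
is a finite sum with centerless affine algebras $\fl_i$. The spaces $W_i$ are $F_0$, $F_1$ and a clopen half of $Y\setminus F$. We take $F_1$ twice if $(X,n)=(D,4)$. On $W=\bigsqcup_iW_i$, let $\tilde\mu$ be the measure equal to $\ell\mu$ on each part, with $\ell$ as in Remark \ref{levels}. Up to a coboundary, $\kappa|_\fs$ is the integral of the normalized cocycles against $\tilde\mu$.

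Suppose that $\fs$ is the direct sum of two ideals. At each point of $W$, one of them fills the fiber and the other vanishes. So such decompositions correspond to clopen partitions of $W$. Hence $\phi$ induces a homeomorphism $W\to W'$ together with isomorphisms of the fibers.

Choose a $2$-cycle of $\fl_i$ on which the normalized cocycle is $1$, and extend it by zero from a constant on a clopen set $U\subset W_i$. Its image under $\phi$ has locally constant normalized value $\pm1$. Evaluating $\phi^*\kappa'-\lambda\kappa$ on these cycles gives $\tilde\mu'=\pm\lambda\tilde\mu$ locally. Both measures are positive, so $\tilde\mu'=|\lambda|\tilde\mu$.

The finite-dimensional simple quotients of $\fs$, in strictly increasing order of dimension, are the simple factor of $\fso_n$, then $\fsp_n$ if $X=B$, and then $\fsl_n$ if $r>1$. Moreover $r>1$ if and only if $\fz\ne0$. So the number of these quotients determines $X$, and the largest one determines $n$. The only remaining possibility is $X=X'=D$, $r=r'=1$ and $\{n,n'\}=\{3,4\}$. In that case $N$ is an elementary $2$-group. For $n=3$, every ratio $\tilde\mu(U)/\tilde\mu(W)$ is then dyadic. For $n=4$, the three parts of $W$ have equal measure, so the ratio $1/3$ occurs. Thus $X=X'$ and $n=n'$. As $\bar S$ is cyclic and $q$ is faithful on it, (I1) follows.

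The points of $W$ with fiber $\fsl_n^{(1)}$ have measure $1-1/r$. The other points have measure $c/r$, where $c>0$ depends only on $(X,n)$. Comparing ratios gives $r=r'$.

If $N$ is finite, then $|W|$ is $|N|$ times a positive constant depending only on $(X,n,r)$. If $N$ is infinite, then $W$ has exactly $|N|$ clopen subsets. So $|N|=|N'|$. For odd $p$, the order $|N_p|$ is the $p$-part of $r$. Hence $|N|$ and $r$ determine all the invariants in (I2) and (I3).
\end{proof}

\subsection{The classification}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $S,S'$ be arbitrary abelian groups with characters $\chi,\chi'$, and let $X,X'\in\{A,B,D\}$. If {\rm(I1)--(I3)} hold, then $\widehat X_S\cong\widehat{X'}_{S'}$. Conversely, if $\chi^4\ne1$, $\chi'^4\ne1$ and $\widehat X_S\cong\widehat{X'}_{S'}$, then {\rm(I1)--(I3)} hold.
\end{thm}

\begin{proof}
Assume (I1)--(I3), and identify $\cB$ with $\cB'$. Proposition \ref{spaces} gives a measure-preserving homeomorphism $N^*\to N'^*$. For $X\ne A$ we can take it to be equivariant and to map $F_1$ onto $F_1'$. Choose $Y_1'$ to be the image of $Y_1$. Theorem \ref{structure} then gives the required isomorphism.

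For the converse, by Propositions \ref{extend} and \ref{exceptional} we may assume that $\phi|_\fs$ extends to $\Phi:(\cR,\theta)\to(\cR',\theta')$. The central idempotents of $\cR$ are the indicator functions of clopen sets, since $Z$ is a domain. So $\Phi$ induces a homeomorphism $Y\to Y'$ intertwining $\iota$ and $\iota'$, which we use to identify $Y$ with $Y'$. It also induces isomorphisms $\Phi_y:\cB\to\cB'$ for $y\in Y$.

Let $a\in\cB^\times$, and let $U\subset Y$ be clopen. Apply Lemma \ref{cocycle}(1) to the form $\Phi^*\kappa'-\lambda\kappa$ and to the unit which equals $a$ on $U$ and $1$ elsewhere. We obtain
$$\int_Uw'(\Phi_ya)\,d\mu'(y)=\lambda\,w(a)\,\mu(U).$$
The integrand is locally constant. Taking $a=u$ gives $j\mu'=\lambda\mu$, where $j(y)=w'(\Phi_yu)$. Since $\mu'$ has full support, it follows that $w'\circ\Phi_y=j(y)w$ for every $y$. By Lemma \ref{det} both winding numbers have image $\Z$, so $j(y)=\pm1$. Thus $\mu'=|\lambda|\mu$, and hence $\mu'=\mu$.

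Proposition \ref{rigid} now gives $(\bar S,q)\cong(\bar S',q')$. We have $X=A$ if and only if $X'=A$, because this is the case $F=\emptyset$. Conditions (I2) and (I3) follow from Proposition \ref{spaces}, applied to $Y/\iota$ in type $A$ and to $Y$ otherwise.

It remains to exclude $X=B$, $X'=D$. Take $y\in F_1$. Then $\Phi_y$ carries $\theta_{-1,q}$ to an involution $\theta_{1,\rho}$ of $\cB'$. The $\cB$-module $V$ has the nonzero skew-symmetric invariant form $(v_i,v_j)=(-1)^i\delta_{i+j,-1}$ from (\ref{forms}). Regard $V$ as a $\cB'$-module through $\Phi_y$. By the last assertion of Proposition \ref{rigid}, it is generated by a common eigenvector $v$ of $\C[\bar S']$. So it is spanned by the vectors $u'^iv$. Since $\theta_{1,\rho}(u')=u'$, we have
$$(u'^iv,u'^jv)=(v,u'^{i+j}v).$$
The form is therefore also symmetric, a contradiction.
\end{proof}

We record the cases of finite groups and of the original trigonometric series. In both, the conditions of the theorem simplify at once.

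\begin{coro}
For finite $S$ and $\chi^4\ne1$, the following is a complete set of invariants of $\widehat X_S$: the type $X\in\{A,B,D\}$, the orders of $S$ and of $\chi^2$ and, if $X\ne A$, the number of elements of order $2$ in $S$.
\end{coro}

\begin{coro}
Let $\widehat X_\hbar$ denote $\widehat X_S$ for $S=\Z^k$ and $\chi(\alpha)=e^{i\hbar\cdot\alpha}$, where $\hbar\in\R^k\setminus\frac\pi2\Z^k$ and $X\in\{A,B,D\}$. Two such algebras $\widehat X_\hbar$ and $\widehat{X'}_{\hbar'}$ are isomorphic if and only if $X=X'$, $k=k'$ and $\hbar'\in GL_k(\Z)\hbar+\pi\Z^k$.
\end{coro}

\begin{rem}\label{sharp}
The converse part of Theorem \ref{main} fails if the hypothesis on the characters is dropped. Let $S=\Z/4\Z$ with $\chi$ faithful. Then $\widehat D_S$ has a basis formed by $\cc$ and the elements $D_m=A_{1,m}+A_{3,m}$, with $[D_m,D_k]=2m\delta_{m+k,0}\cc$. It is therefore isomorphic to the algebra $\widehat A_{\{0\}}$ of the trivial group.
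\end{rem}

\end{document}
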